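\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\osc}{osc}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\it #1.}\ }{\hfill$\square$\par\medskip}

\title{Sharp conditions at infinity for the inhomogeneous filtration equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the bounded solutions to the filtration equation with a positive continuous density in $\R^N$ ($N\ge3$), for every continuous, strictly increasing nonlinearity. Either the initial datum determines the solution, or the solutions correspond bijectively to the bounded measurable Dirichlet data at infinity. A nonconstant continuous datum, of arbitrary sign, is attained pointwise if and only if the Newtonian potential of the density vanishes at infinity. Measurable data are attained at almost every time for power-type densities and nonlinearities, but not in general.
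\end{abstract}

\section{Introduction}
Given $N\ge3$ and $T>0$, we describe all \emph{bounded} solutions to
\begin{equation}\label{P}
\begin{cases}
\rho\,\pa_tu=\Delta[G(u)] & \text{in } S_T:=\R^N\times(0,T],\\
u=u_0 & \text{in } \R^N\times\{0\},
\end{cases}
\end{equation}
and the way in which they behave as $|x|\to\infty$. Our standing hypotheses are
\[
\begin{cases}
(i) & \rho\in C(\R^N),\ \rho>0;\\
(ii) & G\in C(\R)\text{ is strictly increasing},\ G(0)=0;\\
(iii) & u_0\in L^\infty(\R^N).
\end{cases}\leqno(H)
\]
In two statements we also require that
\[
G\in C^1(\R\setminus\{0\}),\qquad G'>0\ \text{ in }\R\setminus\{0\}.\leqno(H')
\]
Both sets of hypotheses allow $G(u)=|u|^{m-1}u$ for every $m>0$, that is, the inhomogeneous porous medium and fast diffusion equations. See \cite{KR} for the origin of the model and \cite{Vaz} for the general theory.

Let $\Gamma(x)=c_N|x|^{2-N}$ be the fundamental solution of $-\Delta$, and set
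\[
V:=\Gamma*\rho,\qquad U(x,t):=\int_0^tG(u(x,s))\,ds .
\]
For nonlinearities of porous medium type, the bounded solution is known to be unique if $\rho$ has a radial minorant $\underline\rho$ with $\int^\infty r\underline\rho(r)\,dr=\infty$. If instead $V$ is bounded, there are many solutions, because one can prescribe a Lipschitz function $A$ and impose
\begin{equation}\label{int}
\lim_{R\to\infty}\frac1{|\pa B_R|}\int_{\pa B_R}|U(x,t)-A(t)|\,d\sigma=0\qquad\forall t\in[0,T],
\end{equation}
where $B_R:=\{|x|<R\}$; see \cite{P}. Uniqueness under conditions of this kind was proved for $G(u)=u$ in \cite{KPT}, and for $u_0\ge0$, $A\equiv0$ in \cite{EK}. As observed in \cite{GMP}, those methods do not cover general $G$ and $A$.

Grillo, Muratori and Punzo \cite{GMP} studied the pointwise condition
\begin{equation}\label{pt}
\lim_{|x|\to\infty}u(x,t)=a(t)
\end{equation}
for a class of $C^1$ nonlinearities. Assuming that
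\begin{equation}\label{maj}
\rho(x)\le\overline\rho(|x|)\ \text{ for large }|x|,\qquad\int^\infty r\,\overline\rho(r)\,dr<\infty,
\end{equation}
they obtained existence for continuous $a$ in two cases: when $\inf G'>0$, and when $a>0$. In the second case, if $u_0$ does not tend to $a(0)$, they need an additional inequality between $u_0$ and $a$, and they leave open whether it can be dropped \cite[Remark 2.6]{GMP}. They also treated the constant datum $a\equiv\lim_{|x|\to\infty}u_0$ for any density, and proved uniqueness under \eqref{pt} for bounded $\rho$. Similar barriers were later used for more general operators \cite{KP1,KP2}, for linear equations on manifolds \cite{MMP}, for fractional equations \cite{PV}, and in bounded domains \cite{PS}. In \cite{PS}, time-dependent data for degenerate $G$ are again required to be positive.

In another direction, Grillo, Ishige, Muratori and Punzo \cite{GIMP}, extending \cite{GIM}, showed that the filtration equation on a Riemannian manifold has one or infinitely many bounded solutions according to whether the manifold is stochastically complete or not. The analogue on graphs is proved in \cite{BHSW}. These results decide when uniqueness fails, but they do not parametrize the solutions.

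We show that problem \eqref{P} is governed by two conditions on the density, neither of which involves $G$:
\[
\Delta f=\rho f\ \text{ has a nontrivial bounded solution in }\R^N,\leqno(D_1)
\]
\[
\lim_{|x|\to\infty}V(x)=0.\leqno(D_2)
\]
One has \eqref{maj} $\Rightarrow(D_2)\Rightarrow(D_1)$, and neither implication can be reversed (Remark \ref{rdens}).

Our first result is that $(D_2)$ is \emph{necessary and sufficient} for \eqref{pt} to be solvable with a nonconstant continuous datum (Theorem \ref{tpoint}). There is no restriction on the degeneracy of $G$, on the sign of $a$, or on the relation between $a$ and $u_0$. In particular, this answers the question in \cite[Remark 2.6]{GMP}. Next we prove that, under $(D_1)$, \emph{every} bounded solution has a trace $a\in L^\infty(0,T)$ at infinity, and that each $a$ is the trace of exactly one solution. If $(D_1)$ fails, the solution is unique (Theorem \ref{tclass}). Both \eqref{int} and \eqref{pt} imply uniqueness under $(H)$ alone (Corollary \ref{cuni}).

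It is then natural to ask whether \eqref{pt} holds for almost every $t$ when $a$ is only measurable. Under $(H')$, we prove that it does if $\rho$ is comparable to $|x|^{-\alpha}$ with $\alpha>2$ (Theorem \ref{tfatou}). We also show that it can fail under \eqref{maj}, even for $G(u)=u$ (Theorem \ref{tcounter}). For a Fatou theorem concerning initial values, see \cite{DFK}.

As in \cite{EK,KPT,P}, we work with the time integral $U$. Uniqueness comes from a maximum principle for the difference of two such integrals, which needs only the monotonicity of $G$. To obtain \eqref{pt} we replace the explicit barriers of \cite{GMP} by solutions which are monotone in time. For these, a bound on $U$ gives a pointwise bound on $G(u)$, and $G'$ never appears.

\section{Existence and uniqueness results}

\begin{definition}\label{def}
A \emph{solution} to \eqref{P} is a function $u\in L^\infty(S_T)$ such that
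\[
\iint_{S_T}\{\rho\,u\,\pa_t\psi+G(u)\Delta\psi\}\,dxdt+\int_{\R^N}\rho\,u_0\,\psi(x,0)\,dx=0\qquad\forall\psi\in C_c^\infty(\R^N\times[0,T)).
\]
We say that $u$ \emph{takes the datum} $a\in L^\infty(0,T)$ if \eqref{int} holds with $A(t)=\int_0^tG(a(s))\,ds$.
\end{definition}

The integral identity is equivalent to
\begin{equation}\label{dual}
\Delta U=\rho\,(u-u_0)
\end{equation}
in the sense of distributions. Since $\pa_tU$ and $\Delta U$ are locally bounded, $U$ has a representative which is continuous in $\R^N\times[0,T]$, and \eqref{int} refers to it. We use \eqref{dual} to define $u(\cdot,t)$ for \emph{every} $t\in[0,T]$. The map $t\mapsto u(\cdot,t)$ is then weakly$^*$ continuous in $L^\infty(\R^N)$. Hence an inequality between solutions, or between a solution and a function of $x$, which holds almost everywhere in a time strip holds for a.e.\ $x$ at each time of the closed strip. For $s\in(0,T)$, the function $u(\cdot,s+\cdot)$ is a solution with initial datum $u(\cdot,s)$, and it takes the datum $a(s+\cdot)$ if $u$ takes $a$.

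Limits and bounds in $x$ are meant in the essential sense. This precaution is unnecessary under $(H')$, by the following regularity result of a classical kind (compare \cite{CE,DiB,S}).

\begin{proposition}\label{pcont}
If $(H)$ and $(H')$ hold, every solution to \eqref{P} is continuous in $S_T$.
\end{proposition}

For continuous functions, a cut-off argument shows that our notion of solution agrees with \cite[Definition 2.1]{GMP}. So, under the hypotheses of that paper, the solutions below are solutions in its sense.

\subsection{Existence}

\begin{theorem}\label{tpoint}
Let $\rho$ and $G$ satisfy $(H)$. The following are equivalent.
\begin{itemize}
\item[$(a)$] Condition $(D_2)$ holds.
\item[$(b)$] For every $u_0\in L^\infty(\R^N)$ and $a\in C([0,T])$, problem \eqref{P} has a solution which satisfies \eqref{pt} uniformly for $t\in[\tau,T]$, for each $\tau\in(0,T)$.
\item[$(c)$] For some $u_0\in L^\infty(\R^N)$ and some $a\in L^\infty(0,T)$ which is not a.e.\ constant, problem \eqref{P} has a solution which satisfies \eqref{pt} for a.e.\ $t$.
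\end{itemize}
When these hold, the solution in $(b)$ is unique and
\begin{equation}\label{rate}
|G(u(x,t))-G(a(t))|\le\omega(\delta)+\frac{2K}\delta\,V(x)\qquad\text{for }0<\delta\le t\le T,
\end{equation}
where $\omega$ is the modulus of continuity of $G\circ a$ and $K:=\max\{\|u_0\|_\infty,\|a\|_\infty\}$. If moreover $u_0(x)\to a(0)$ as $|x|\to\infty$, then \eqref{pt} holds uniformly for $t\in[0,T]$.
\end{theorem}

\begin{corollary}\label{ciff}
Assume $(H)$, and let $a\in C([0,T])$ with $a(0)=\lim_{|x|\to\infty}u_0(x)$. Problem \eqref{P} has a solution satisfying \eqref{pt} uniformly in $[0,T]$ if and only if $a$ is constant or $(D_2)$ holds.
\end{corollary}

The next theorem lists all solutions, for every density.

\begin{theorem}\label{tclass}
Assume $(H)$.
\begin{itemize}
\item[$(i)$] If $(D_1)$ fails, problem \eqref{P} has exactly one solution.
\item[$(ii)$] If $(D_1)$ holds, for every $a\in L^\infty(0,T)$ exactly one solution $u_a$ takes the datum $a$. The map $a\mapsto u_a$ is an order-preserving bijection from $L^\infty(0,T)$ onto the set of all solutions to \eqref{P}. Moreover, for all $a,\tilde a\in L^\infty(0,T)$,
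\begin{gather}
\lim_{R\to\infty}\frac1{|B_R|}\int_{B_R}\int_0^T|u_a(x,t)-a(t)|\,dt\,dx=0,\label{strong}\\
\esssup_{x\in\R^N}\int_0^T|G(u_a)-G(u_{\tilde a})|\,dt=\int_0^T|G(a)-G(\tilde a)|\,dt.\label{iso}
\end{gather}
\end{itemize}
\end{theorem}

Part $(i)$ is the counterpart for \eqref{P} of the uniqueness statement in \cite{GIMP}. We include a short proof of it.

\begin{remark}\label{rdens}\rm
Condition $(D_1)$ has an explicit form \cite{B,GH}, which we use only in this remark. It holds if and only if $\int_{\R^N\setminus E}\rho\,(1+|x|)^{2-N}dx<\infty$ for some set $E$ which is thin at infinity, that is,
\[
\sum_k2^{-k(N-2)}\,{\rm cap}\big(E\cap\{2^k\le|x|<2^{k+1}\}\big)<\infty .
\]
By Newton's theorem, \eqref{maj} implies $(D_2)$. By Lemma \ref{lh} below, $(D_2)$ implies $(D_1)$. To separate these conditions, take $0\le\varphi\in C_c^\infty(B_1)$ with $\varphi\not\equiv0$, numbers $c_k\ge0$, and
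\[
\rho(x)=(1+|x|)^{-3}+\sum_{k\ge1}c_k\,\varphi(x-4^ke_1).
\]
The union of the balls $B_1(4^ke_1)$ is thin at infinity, so $(D_1)$ always holds, even if $V\equiv\infty$. The function $\sum_k(1+|x-4^ke_1|)^{2-N}$ is bounded. Hence $V$ is bounded if and only if $\{c_k\}$ is bounded, and $(D_2)$ holds if and only if $c_k\to0$. For $c_k=1/k$ we have $(D_2)$ but not \eqref{maj}. For $c_k=1$ the potential $V$ is bounded, and yet no nonconstant datum can be attained pointwise.
\end{remark}

\subsection{Uniqueness}

\begin{theorem}\label{tuni}
Assume $(H)$, and let $u_1,u_2$ be solutions to \eqref{P}, with time integrals $U_1,U_2$. If $(D_1)$ holds, suppose in addition that
\begin{equation}\label{weak}
\liminf_{R\to\infty}\frac1{|\pa B_R|}\left|\int_{\pa B_R}(U_1-U_2)(x,t)\,d\sigma\right|=0\qquad\forall t\in[0,T].
\end{equation}
Then $u_1=u_2$.
\end{theorem}

\begin{corollary}\label{cuni}
Assume $(H)$. For any function $A$, at most one solution to \eqref{P} satisfies \eqref{int}. For any $a\in L^\infty(0,T)$, at most one solution satisfies \eqref{pt} for a.e.\ $t$.
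\end{corollary}

\subsection{Discontinuous data}

\begin{theorem}\label{tfatou}
Assume $(H)$ and $(H')$. Suppose that $c_0^{-1}|x|^{-\alpha}\le\rho(x)\le c_0|x|^{-\alpha}$ for $|x|\ge1$, where $\alpha>2$ and $c_0\ge1$. Then, for every $a\in L^\infty(0,T)$, the solution $u_a$ satisfies \eqref{pt} at each Lebesgue point $t\in(0,T)$ of $a$. In particular, every solution to \eqref{P} has a limit as $|x|\to\infty$ for a.e.\ $t$.
\end{theorem}

The hypothesis on $\rho$ cannot be weakened to \eqref{maj}.

\begin{theorem}\label{tcounter}
Let $G(u)=u$, $u_0\equiv0$ and $\rho(x)=(e+|x|)^{-2}\log^{-2}(e+|x|)$. For every $\e\in(0,T)$ there is an open set $E\subset(0,T)$ with $|E|<\e$ such that, for $a=\chi_E$,
\[
\limsup_{|x|\to\infty}u_a(x,t)=1\qquad\forall t\in(0,T].
\]
Consequently, for this datum no solution to \eqref{P} satisfies \eqref{pt} for a.e.\ $t$.
\end{theorem}

We do not characterize the pairs $(\rho,G)$ for which the conclusion of Theorem \ref{tfatou} holds. In particular, we do not know whether it can fail under $(D_2)$ for $G(u)=|u|^{m-1}u$ with $m\ne1$.

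\section{Existence: proofs}\label{sexi}
In this section we construct solutions which take a given datum in the sense of Definition \ref{def}. Pointwise limits are treated in Section \ref{spoint}. From now on $(H)$ is in force, $K>0$ is a bound for the absolute values of the data, and $M:=G(K)-G(-K)$. We shall use two changes of unknown which preserve $(H)$: replacing $(u,G)$ by $(-u,-G(-\,\cdot))$, which also preserves $(H')$, and replacing $(u,G)$ by $(u-c,\,G(\cdot+c)-G(c))$.

Let $h_n$ solve $\Delta h_n=\rho h_n$ in $B_n$, with $h_n=1$ on $\pa B_n$. By the maximum principle, $0\le h_{n+1}\le h_n\le1$ in $B_n$. The limit $h:=\lim h_n$ solves $\Delta h=\rho h$ in $\R^N$; it is the Liouville function of \cite{GH}. Since $(-\Delta+\rho)(1-h_n)=\rho$, every $f\in C(\overline B_n)$ which vanishes on $\pa B_n$ satisfies
\begin{equation}\label{ell}
|\Delta f-\rho f|\le L\rho\ \text{ in }B_n\quad\Longrightarrow\quad|f|\le L(1-h_n)\le L(1-h)\ \text{ in }B_n .
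\end{equation}
The following facts about $h$ are well known.

\begin{lemma}\label{lh}
Condition $(D_1)$ holds if and only if $h\not\equiv0$. In that case $1-h=\Gamma*(\rho h)$, and the means of $1-h$ over $\pa B_R$ and over $B_R$ tend to $0$ as $R\to\infty$. Moreover $1-h\le V$, so that $(D_2)$ implies $(D_1)$.
\end{lemma}
\begin{pf}
A bounded solution of $\Delta f=\rho f$ satisfies $|f|\le\|f\|_\infty h_n$ in $B_n$, hence $|f|\le\|f\|_\infty h$. This gives the first claim.

Let $h\not\equiv0$. The function $1-h$ is nonnegative and superharmonic. By the Riesz decomposition and Liouville's theorem, $1-h=\Gamma*(\rho h)+c$ for a constant $c\ge0$. Then $h\le\|h\|_\infty h\le(1-c)h$, so $c=0$. The mean of $\Gamma*(\rho h)$ over $\pa B_R$ is $c_N\int\max\{R,|y|\}^{2-N}\rho h\,dy$, which tends to $0$ by dominated convergence. The same then holds for the means over $B_R$.

Finally, $-\Delta(1-h_n)\le\rho$ in $B_n$ and $1-h_n=0$ on $\pa B_n$, whence $1-h_n\le V$.
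\end{pf}

\begin{lemma}\label{ltrace}
Assume $(D_1)$.
\begin{itemize}
\item[$(i)$] If $f$ is bounded and continuous and $|\Delta f|\le L\rho$ in $\R^N$, then the means of $f$ over $\pa B_R$ converge to a number $\ell$ as $R\to\infty$, and $|f-\ell|\le(L+2\|f\|_\infty)(1-h)$.
\item[$(ii)$] Every solution $u$ to \eqref{P} takes exactly one datum $a\in L^\infty(0,T)$, and for some $C>0$
\begin{equation}\label{trace}
\Big|U(x,t)-\int_0^tG(a(s))\,ds\Big|\le C\,(1-h(x))\qquad\text{in }\R^N\times[0,T].
\end{equation}
\end{itemize}
\end{lemma}
\begin{pf}
$(i)$ Put $m:=\|f\|_\infty$. Let $f_n$ solve $\Delta f_n=\rho f_n$ in $B_n$, with $f_n=f$ on $\pa B_n$. Then $|f_n|\le mh_n$, and \eqref{ell} gives $|f-f_n|\le(L+m)(1-h)$. A subsequence of $\{f_n\}$ converges locally uniformly to a solution $f_\infty$ of $\Delta f_\infty=\rho f_\infty$ with $|f_\infty|\le mh$. By Lemma \ref{lh}, $|\Gamma*(\rho f_\infty)|\le m(1-h)$. So $f_\infty+\Gamma*(\rho f_\infty)$ is bounded and harmonic, and therefore equals a constant $\ell$. This proves the inequality. The convergence of the means follows from Lemma \ref{lh}.

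$(ii)$ Let $|u|,|u_0|\le K$. By \eqref{dual}, part $(i)$ applies to $U(\cdot,t)$ with $L=2K$ and gives a number $\ell(t)$. As a limit of means of $U$, the function $\ell$ vanishes at $t=0$, and its difference quotients lie in $[G(-K),G(K)]$. Hence \eqref{trace} holds with $a:=G^{-1}(\ell')$, and $u$ takes the datum $a$ by Lemma \ref{lh}. The datum is unique because \eqref{int} determines $A$.
\end{pf}

We now set up the approximation. Let $|u_0|,|a|\le K$ and $n\ge2$. Take nonnegative mollifiers $\varphi_n\in C_c^\infty(B_{1/n})$ and $\xi_n\in C_c^\infty((1/n,2/n))$ with unit integral, and set
\[
u_{0,n}:=\varphi_n*(u_0\chi_{B_{n-1}}),\qquad a_n:=\xi_n*(a\chi_{(0,T)}),\qquad G_n(s):=(\xi_n*G)(s)-(\xi_n*G)(0)+\frac sn .
\]
Choose $\rho_n\in C^\infty(\overline B_n)$ with $|\rho_n-\rho|\le\rho/n$. Then $G_n$ is smooth, $G_n'\ge1/n$, and $G_n\to G$ locally uniformly. The data vanish near $\pa B_n\times\{0\}$. By the classical theory of uniformly parabolic quasilinear equations \cite[Chapter V]{LSU}, the problem
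\begin{equation}\label{Pn}
\begin{cases}
\rho_n\,\pa_tu_n=\Delta[G_n(u_n)]&\text{in }B_n\times(0,T],\\
u_n=a_n(t)&\text{on }\pa B_n\times(0,T],\\
u_n=u_{0,n}&\text{in }B_n\times\{0\}
\end{cases}
\end{equation}
has a unique smooth solution, and $|u_n|\le K$. We write $v_n:=G_n(u_n)$.

\begin{lemma}\label{lexi}
Every subsequence of $\{u_n\}$ has a further subsequence which converges in $L^1_{\loc}$ and almost everywhere to a solution $u$ of \eqref{P} with $|u|\le K$. If $(D_1)$ holds, $u$ takes the datum $a$.
\end{lemma}
\begin{pf}
Put $U_n:=\int_0^tv_n\,ds$, so that $\Delta U_n=\rho_n(u_n-u_{0,n})$. The functions $U_n$ are equi-Lipschitz in $t$, and bounded in $W^{2,p}_{\loc}(\R^N)$ uniformly in $t$ for every $p<\infty$. Along a subsequence, $u_n\to u$ and $v_n\to v$ weakly$^*$ on bounded sets, while $U_n\to W:=\int_0^tv\,ds$ and $\nabla U_n\to\nabla W$ locally uniformly. In the limit, $\Delta W=\rho(u-u_0)$.

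To identify $v$, put $w_n:=U_n-W$ and take $0\le\phi\in C_c^\infty(\R^N\times(0,T))$. Then
\[
\iint\phi\,\pa_tw_n\,\Delta w_n=\iint\Big\{\frac12|\nabla w_n|^2\pa_t\phi-\pa_tw_n\,\nabla w_n\cdot\nabla\phi\Big\}\longrightarrow0 .
\]
This identity is clear for smooth functions. It extends to $w_n$ by mollification, since $\pa_tw_n$, $\nabla w_n$ and $\Delta w_n$ are locally bounded. Now $\Delta w_n-\rho(u_n-u)\to0$ in $L^1_{\loc}$, and $\pa_tw_n-(G(u_n)-v)\to0$ uniformly. Also $\iint\phi\rho\,(u_n-u)(v-G(u))\to0$ by weak convergence. Therefore
\[
\iint\phi\,\rho\,(u_n-u)\big(G(u_n)-G(u)\big)\longrightarrow0 .
\]
As $G$ is continuous and strictly increasing, $u_n\to u$ locally in measure. Hence $v=G(u)$, $W=U$, and $u$ is a solution.

Finally, $f:=U_n(\cdot,t)-\int_0^tG_n(a_n)\,ds$ vanishes on $\pa B_n$, is bounded independently of $n$ and $t$, and satisfies $|\Delta f|\le4K\rho$. So \eqref{ell} gives $|f|\le C(1-h)$, and \eqref{trace} follows in the limit. Under $(D_1)$, Lemma \ref{lh} shows that $u$ takes the datum $a$.
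\end{pf}

\begin{lemma}\label{lprop}
Let $u$ be a limit as in Lemma \ref{lexi}.
\begin{itemize}
\item[$(i)$] Let $\tilde u$ be the limit, along the same subsequence, corresponding to data $(\tilde u_0,\tilde a)$ with $u_0\le\tilde u_0$. Then for every $t\in(0,T]$ and a.e.\ $x$
\begin{equation}\label{contr}
\int_0^t\big(G(u)-G(\tilde u)\big)^+(x,s)\,ds\le\int_0^t\big(G(a)-G(\tilde a)\big)^+ds .
\end{equation}
\item[$(ii)$] If $|u_0|\le\e$ outside $B_{R-1}$ and $|a|\le\e$ in $(0,\delta)$, then for $|x|>R$ and $t\in[0,\delta]$
\[
G(-\e)-M(R/|x|)^{N-2}\le G(u(x,t))\le G(\e)+M(R/|x|)^{N-2}.
\]
\end{itemize}
\end{lemma}
\begin{pf}
$(i)$ The functions $u_n-\tilde u_n$ and $v_n-\tilde v_n$ have the same sign. Kato's inequality thus gives $\rho_n\pa_t(u_n-\tilde u_n)^+\le\Delta(v_n-\tilde v_n)^+$ in the sense of distributions. Since $u_{0,n}\le\tilde u_{0,n}$, integration in time shows that $\int_0^t(v_n-\tilde v_n)^+ds$ is subharmonic in $B_n$. It is therefore at most its boundary value $\int_0^t(G_n(a_n)-G_n(\tilde a_n))^+ds$. Now let $n\to\infty$.

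$(ii)$ We use the harmonic barrier from the proof of \cite[Theorem 2.3]{GMP}. We have $|u_{0,n}|\le\e$ outside $B_R$ and $|a_n|\le\e$ in $[0,\delta]$. The function $v_n$ solves the linear equation $\pa_tv_n=\rho_n^{-1}G_n'(u_n)\Delta v_n$, and so does
\[
G_n(\e)+\big(G_n(K)-G_n(-K)\big)(R/|x|)^{N-2}.
\]
The latter dominates $v_n$ on the parabolic boundary of $(B_n\setminus\overline B_R)\times(0,\delta]$, hence inside. Letting $n\to\infty$ gives the upper bound. The lower bound is proved in the same way.
\end{pf}

\section{Uniqueness: proofs}\label{suni}
We use the weak maximum principle for strong solutions, a consequence of the Aleksandrov--Krylov estimate \cite[Theorem 7.1]{Lie}. It states the following. Let $Q=B_R\times(0,T)$, and let $c$ be measurable and lie between two positive constants. If $w\in C(\overline Q)\cap W^{2,1}_{N+1,\loc}(Q)$ satisfies $\pa_tw\le c\,\Delta w$ a.e.\ in $Q$, then $w$ attains its maximum on the parabolic boundary $\pa_pQ$.

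\begin{lemma}\label{lmax}
Let $w\in C(\overline Q)$ with $\pa_tw,\Delta w\in L^\infty(Q)$. Suppose that $\pa_tw\le0$ a.e.\ in the set $\{\Delta w<0\}$. Then $\max_{\overline Q}w=\max_{\pa_pQ}w$.
\end{lemma}
\begin{pf}
Interior elliptic estimates at fixed time give $w\in W^{2,1}_{N+1,\loc}(Q)$. Let $L:=1+\|\pa_tw\|_\infty+\|\Delta w\|_\infty$ and $w_\e:=w+\e(|x|^2-t)$. Define $c:=\e/L$ where $\Delta w<0$, and $c:=L/\e$ elsewhere. In the first set, $\pa_tw_\e\le-\e\le c\,\Delta w_\e$. In the second, $\pa_tw_\e\le L\le 2NL\le c\,\Delta w_\e$. So $w_\e$ attains its maximum on $\pa_pQ$, and we let $\e\to0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{tuni}]
The function $w:=U_1-U_2$ satisfies
\[
\Delta w=\rho\,(u_1-u_2),\qquad\pa_tw=G(u_1)-G(u_2),\qquad w(\cdot,0)=0 .
\]
It is enough to prove that $w\le0$. Indeed, by symmetry we then have $w=0$, and so $u_1=u_2$.

Suppose first that $(D_1)$ holds. By Lemma \ref{ltrace} and \eqref{weak}, the two solutions take the same datum, and $w\le C(1-h)$. Let $H_R\ge0$ be harmonic in $B_R$ and equal to $C(1-h)$ on $\pa B_R$. Where $\Delta(w-H_R)<0$ we have $u_1<u_2$, and hence $\pa_t(w-H_R)\le0$. Lemma \ref{lmax} gives $w\le H_R$ in $B_R\times[0,T]$. By Lemma \ref{lh}, $H_R(0)\to0$ as $R\to\infty$. By Harnack's inequality, $H_R\to0$ locally uniformly. Thus $w\le0$.

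Suppose now that $(D_1)$ fails, so that $h_n\to0$. Given $\e>0$, uniform continuity provides $L>0$ such that $G(s)-G(r)\le\e+L(s-r)^+$ for $s,r$ in a compact interval containing the values of $u_1$ and $u_2$. (This plays the role of the modulus of continuity in \cite{GIMP}.) Put
\[
m:=\|w\|_\infty,\qquad\widetilde w:=w-\e t-me^{Lt}h_n .
\]
Where $\Delta\widetilde w<0$ we have $u_1-u_2<me^{Lt}h_n$. There $\pa_tw\le\e+Lme^{Lt}h_n$, that is, $\pa_t\widetilde w\le0$. Since $\widetilde w\le0$ on the parabolic boundary of $B_n\times(0,T)$, Lemma \ref{lmax} gives $w\le\e T+me^{LT}h_n$. Let $n\to\infty$ and then $\e\to0$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cuni}]
Two solutions satisfying \eqref{int} satisfy \eqref{weak}. If \eqref{pt} holds for a.e.\ $t$, dominated convergence gives
\begin{equation}\label{ptint}
\sup_{|x|>R}\Big|U(x,t)-\int_0^tG(a)\,ds\Big|\le\int_0^T\|G(u(\cdot,s))-G(a(s))\|_{L^\infty(\R^N\setminus B_R)}\,ds\longrightarrow0
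\end{equation}
as $R\to\infty$. So $u$ takes the datum $a$, and the first part applies.
\end{pf}

\begin{remark}\label{rall}\rm
Under $(D_1)$, Lemma \ref{lexi} and Theorem \ref{tuni} show that exactly one solution has initial datum $u_0$ and takes the datum $a$. We denote it by $u[u_0,a]$. It is the limit of the whole sequence $\{u_n\}$, and by Lemma \ref{ltrace} every solution is of this form. So Lemma \ref{lprop} applies to all solutions. In particular, \eqref{contr} yields the comparison principle
\begin{equation}\label{comp}
u_0\le\tilde u_0,\quad a\le\tilde a\qquad\Longrightarrow\qquad u[u_0,a]\le u[\tilde u_0,\tilde a].
\end{equation}
If $(D_1)$ fails, the same two results show that \eqref{P} has exactly one solution, and that it is the limit of $\{u_n\}$ for any choice of $a$.
\end{remark}

\section{Attainment of the datum: proofs}\label{spoint}
The following solutions serve as barriers.

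\begin{lemma}\label{lbar}
Assume $(D_1)$. Let $|b|\le K$ and $\delta\in(0,T]$, and let $z_b:=u[K,b]$ be the solution with constant data $K$ and $b$. Then, for $t\in[\delta,T]$,
\begin{equation}\label{bar1}
0\le G(z_b(x,t))-G(b)\le2\Big(M+\frac K\delta\Big)(1-h(x)).
\end{equation}
If $(D_2)$ holds, then for $t\in[\delta,T]$ and $R>0$ we also have
\begin{align}
G(z_b(x,t))-G(b)&\le\frac{2K}\delta\,V(x)&&\text{in }\R^N,\label{bar2}\\
G(z_b(x,t))-G(b)&\le M\Big(\frac R{|x|}\Big)^{N-2}+\frac{2K}\delta\,V_R(x)&&\text{for }|x|>R,\label{bar3}
\end{align}
where $V_R:=\Gamma*(\rho\chi_{\R^N\setminus B_R})$.
\end{lemma}
\begin{pf}
Constants are solutions, so \eqref{comp} gives $b\le z_b\le K$. Since $z_b(\cdot,s+\cdot)=u[z_b(\cdot,s),b]$ and $z_b(\cdot,s)\le K$, it also gives $z_b(\cdot,s+t)\le z_b(\cdot,t)$. Thus $z_b$ is nonincreasing in time, and for $t\ge\delta$
\[
\delta\,\big[G(z_b(x,t))-G(b)\big]\le D(x):=\int_0^\delta\big[G(z_b(x,s))-G(b)\big]\,ds .
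\]
We have $0\le D\le M\delta$, and $|\Delta D|\le2K\rho$ by \eqref{dual}. The spherical means of $D$ tend to $0$, because $z_b$ takes the datum $b$. By Lemma \ref{ltrace}$(i)$, $D\le2(K+M\delta)(1-h)$, which proves \eqref{bar1}.

Under $(D_2)$ it follows that $D\to0$ at infinity, since $1-h\le V$. The function $D-2KV$ is subharmonic in $\R^N$. The function $D-M\delta(R/|x|)^{N-2}-2KV_R$ is subharmonic for $|x|>R$ and nonpositive on $\pa B_R$. Both vanish at infinity, so both are nonpositive. This proves \eqref{bar2} and \eqref{bar3}.
\end{pf}

Let $u=u[u_0,a]$ with $a\in C([0,T])$, and let $\omega$ be the modulus of continuity of $G\circ a$. Given $0<\delta\le t\le T$, put $b:=\max_{[t-\delta,t]}a$. Applying \eqref{comp} from time $t-\delta$ on, we get $u(\cdot,t)\le z_b(\cdot,\delta)$. Moreover $G(b)\le G(a(t))+\omega(\delta)$. Combining this with \eqref{bar1}, and arguing in the same way for $-u$, we find that under $(D_1)$
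\begin{equation}\label{rateh}
|G(u(x,t))-G(a(t))|\le\omega(\delta)+2\Big(M+\frac K\delta\Big)(1-h(x))\qquad\text{for }0<\delta\le t\le T .
\end{equation}
Under $(D_2)$, using \eqref{bar2} in place of \eqref{bar1} gives \eqref{rate}.

\begin{pf}[Proof of Theorem \ref{tpoint}]
$(a)\Rightarrow(b)$. Take $u=u[u_0,a]$. In \eqref{rate}, let $|x|\to\infty$ and then $\delta\to0$. Since $G^{-1}$ is uniformly continuous on $[G(-K),G(K)]$, we obtain \eqref{pt} uniformly in $[\tau,T]$. Uniqueness follows from Corollary \ref{cuni}.

Suppose in addition that $u_0\to a(0)$ at infinity. After a translation we may assume $a(0)=0$. For any $\e>0$, Lemma \ref{lprop}$(ii)$ applies with suitable $R$ and $\delta$. It shows that $|u(x,t)-a(t)|\le3\e$ for $t\in[0,\delta]$ and $|x|$ large, independently of $t$. As the convergence is uniform in $[\delta,T]$, it is uniform in $[0,T]$.

$(b)\Rightarrow(c)$ is obvious.

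$(c)\Rightarrow(a)$. Let $|u|\le K$. Choose times $t_1,t_2$ at which \eqref{pt} holds and such that $a(t_2)-a(t_1)=:2c>0$. By \eqref{ptint}, $f:=U(\cdot,t_2)-U(\cdot,t_1)$ has a finite limit $\ell$ at infinity. By \eqref{dual},
\[
\Delta f=\rho\,\big[u(\cdot,t_2)-u(\cdot,t_1)\big].
\]
The right-hand side is at least $c\rho$ outside some ball $B_R$, and at least $-2K\rho$ everywhere. Hence
\[
W:=\ell-f+(2K+c)\,\Gamma*(\rho\chi_{B_R})
\]
vanishes at infinity and satisfies $-\Delta W\ge c\rho$ in $\R^N$. The maximum principle gives $c\,\Gamma*(\rho\chi_{B_r})\le W$ for every $r>0$. Therefore $cV\le W$, and $(D_2)$ holds.
\end{pf}

\begin{pf}[Proof of Corollary \ref{ciff}]
For nonconstant $a$, this is contained in Theorem \ref{tpoint}. If $a$ is constant, we may assume $a\equiv0$. Then Lemma \ref{lprop}$(ii)$, with $\delta=T$ and $\e$ arbitrary, shows that the solution of Lemma \ref{lexi} tends to $0$ at infinity uniformly in $[0,T]$.
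\end{pf}

\begin{pf}[Proof of Theorem \ref{tclass}]
In view of Lemma \ref{ltrace} and Remark \ref{rall}, only \eqref{strong} and \eqref{iso} remain to be proved. By \eqref{contr}, used in both directions, the left-hand side of \eqref{iso} is at most the right-hand side.

Given $\e>0$, choose $\hat a\in C([0,T])$ with $|\hat a|\le K$ and $\int_0^T|G(a)-G(\hat a)|\,dt\le\e$. Let $\omega$ be the modulus of continuity of $G\circ\hat a$, and fix $\delta\in(0,T)$ with $M\delta+T\omega(\delta)\le\e$. The inequality just proved, together with \eqref{rateh} for $u_{\hat a}$, gives
\[
\int_0^T|G(u_a(x,t))-G(a(t))|\,dt\le3\e+2T\Big(M+\frac K\delta\Big)(1-h(x))\qquad\text{for a.e. }x .
\]
By Lemma \ref{lh}, the mean of the left-hand side over $B_R$ tends to $0$ as $R\to\infty$. This implies \eqref{strong}, because for each $\e>0$ there is $C_\e$ with $|s-r|\le\e+C_\e|G(s)-G(r)|$ for $s,r\in[-K,K]$. It also shows that the mean of $\int_0^T|G(u_a)-G(u_{\tilde a})|\,dt$ over $B_R$ tends to $\int_0^T|G(a)-G(\tilde a)|\,dt$. This gives the remaining inequality in \eqref{iso}.
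\end{pf}

\section{Continuity and discontinuous data: proofs}
Let $Q_r:=B_r\times(-r^2,0]$. We begin with a version of De Giorgi's lemma.

\begin{lemma}\label{ldg}
Given $\lambda\ge1$ and $K,\e>0$, there is $\eta=\eta(N,K,\lambda,\e)>0$ with the following property. Let $F$ be smooth and increasing, with $|F|\le\lambda$ on $[-K,K]$. Let $z$ be a smooth solution of $\hat\rho(x)\,\pa_tz=\Delta[F(z)]$ in $\overline Q_1$, where $|z|\le K$ and $\lambda^{-1}\le\hat\rho\le\lambda$. Suppose that $k\ge F(-K)$, and that $F'(s)\le\lambda$ whenever $|s|\le K$ and $k\le F(s)\le k+2\e$. Then $v:=F(z)$ satisfies
\[
\iint_{Q_1}(v-k)^+\le\eta\qquad\Longrightarrow\qquad v\le k+\e\ \text{ in }Q_{1/2}.
\]
\end{lemma}
\begin{pf}
For $j\ge0$ put $r_j:=(1+2^{-j})/2$, $k_j:=k+\e(1-2^{-j})$, $w_j:=(v-k_j)^+$ and $Y_j:=\iint_{Q_{r_j}}w_j$. Let $\Psi_j(s):=\int_{-K}^s(F(\sigma)-k_j)^+d\sigma$. The hypotheses on $F$ give
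\[
\frac{\min\{w_j,\e\}^2}{2\lambda}\le\Psi_j(z)\le2Kw_j,\qquad w_j\le2\lambda .
\]
In particular $w_j^2\le C\Psi_j(z)$. Here and below, $C$ depends only on $N,K,\lambda,\e$.

Take a cut-off function $0\le\phi\le1$ which equals $1$ in $Q_{r_{j+1}}$, vanishes outside $Q_{r_j}$, and satisfies $|\nabla\phi|^2+|\pa_t\phi|\le C4^j$. Testing the equation with $w_j\phi^2$, we get
\[
\frac d{dt}\int\hat\rho\,\Psi_j(z)\phi^2+\int|\nabla(w_j\phi)|^2=\int w_j^2|\nabla\phi|^2+2\int\hat\rho\,\Psi_j(z)\,\phi\,\pa_t\phi .
\]
Hence $\sup_t\int(w_j\phi)^2+\iint|\nabla(w_j\phi)|^2\le C4^jY_j$. By the parabolic Sobolev inequality, $\iint(w_j\phi)^q\le C(4^jY_j)^{1+2/N}$ with $q:=2+4/N$. Since $w_{j+1}\le(2^{j+1}/\e)^{q-1}w_j^q$, we obtain
\[
Y_{j+1}\le C\,4^{qj}\,Y_j^{1+2/N}.
\]
Thus $Y_j\to0$ if $Y_0$ is small enough.
\end{pf}

Changing signs gives the corresponding statement for $(k-v)^+$. By Remark \ref{rall}, every solution is a limit of solutions $u_n$ to \eqref{Pn}, and we shall apply the lemma to these. Under $(H')$, $G_n'\to G'$ uniformly on compact subsets of $\R\setminus\{0\}$. So for each $\beta>0$ there is $\lambda_\beta\ge1$ such that, for large $n$,
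\begin{equation}\label{nondeg}
\lambda_\beta^{-1}\le G_n'(s)\le\lambda_\beta\qquad\text{whenever }|s|\le K\text{ and }|G_n(s)|\ge\beta .
\end{equation}

\begin{pf}[Proof of Proposition \ref{pcont}]
We follow the usual two-alternative scheme. We use the following consequence of the Krylov--Safonov weak Harnack inequality (see \cite{KS} and \cite[Chapter VII]{Lie}). Let $w\in C^{2,1}(Q_1)$ be nonnegative and satisfy $\pa_tw\ge c\,\Delta w$, with $c$ measurable and $\Lambda^{-1}\le c\le\Lambda$. If $|\{w\ge1\}|\ge\nu>0$, then $w\ge\theta_0$ in $Q_\sigma$, where $\theta_0\in(0,1)$ and $\sigma\in(0,1/2)$ depend only on $N,\Lambda,\nu$.

Fix $\gamma>0$ and a compact set $\mathcal K=\overline B_R\times[\tau,T]\subset S_T$. Consider cylinders $(x_0,t_0)+Q_r$ with $(x_0,t_0)\in\mathcal K$ and $r^2<\tau$. We rescale such a cylinder parabolically to $Q_1$. The rescaled densities $\rho_n$ lie between two positive constants depending only on $\mathcal K$. We claim that, for large $n$,
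\begin{equation}\label{osc}
\osc_{Q_1}v_n\ge\gamma\qquad\Longrightarrow\qquad\osc_{Q_\sigma}v_n\le\osc_{Q_1}v_n-\theta,
\end{equation}
where $\sigma,\theta>0$ do not depend on $n$ or on the cylinder.

Let $\mu:=\sup_{Q_1}v_n$. By symmetry we may assume $\mu\ge\gamma/2$. Put $k:=\mu-\gamma/4$ and $\e:=\gamma/16$, so that $k-2\e\ge\gamma/8$. By \eqref{nondeg}, Lemma \ref{ldg} applies to $(k-v_n)^+$ and provides a number $\eta$.

If $\iint_{Q_1}(k-v_n)^+\le\eta$, then $v_n\ge k-\e\ge\inf_{Q_1}v_n+\gamma/2$ in $Q_{1/2}$. Otherwise, the measure of $\{v_n<k\}$ is bounded below by a positive constant. In this case consider
\[
w:=1-\big[4(v_n-k)^+/\gamma\big]^3\ge0 .
\]
It equals $1$ on $\{v_n\le k\}$ and satisfies $\pa_tw\ge c\,\Delta w$, with $c:=G_n'(u_n)/\rho_n$ in $\{v_n>k\}$ and $c:=1$ elsewhere. By \eqref{nondeg}, $c$ lies between fixed positive constants. Hence $w\ge\theta_0$ in $Q_\sigma$, that is, $v_n\le\mu-[1-(1-\theta_0)^{1/3}]\gamma/4$ there. This proves \eqref{osc}.

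The functions $v_n$ are uniformly bounded. So finitely many applications of \eqref{osc} give $r_\gamma>0$ such that, for large $n$, the oscillation of $v_n$ is at most $\gamma$ on every cylinder $(x_0,t_0)+Q_{r_\gamma}$ with $(x_0,t_0)\in\mathcal K$. A subsequence of $\{v_n\}$ converges a.e.\ to $G(u)$, and $\gamma$ is arbitrary. Hence $G(u)$, and with it $u$, has a continuous representative on $\mathcal K$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{tfatou}]
The density satisfies $(D_2)$. By Newton's theorem, $\|V_R\|_\infty\le CR^{2-\alpha}$ for $R\ge1$. Let $u=u[u_0,a]$, let $t_0\in(0,T)$ be a Lebesgue point of $a$, and put $b:=a(t_0)$. Then $t_0$ is also a Lebesgue point of $G\circ a$. By symmetry, it suffices to prove that $\limsup_{|x|\to\infty}G(u(x,t_0))\le G(b)$.

Take any $\e>0$ so small that $0\notin[G(b)+\e,G(b)+3\e]$, and put $k:=G(b)+\e$. Let $r:=|x_0|$ be large and $\theta:=r^{2-\alpha}$. We apply \eqref{bar3} with $R=\kappa r$ and $\delta=L\theta$. For $x\in B_{r/2}(x_0)$ and $t\ge L\theta$, it gives
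\begin{equation}\label{zb}
G(z_b(x,t))-G(b)\le M(2\kappa)^{N-2}+\frac{C\kappa^{2-\alpha}}L\le\e,
\end{equation}
provided that we fix first $\kappa\in(0,1/2)$ small and then $L$ large. These choices do not depend on $x_0$.

Put $s:=t_0-(L+1)\theta$, which is positive for large $r$. Since $u(\cdot,s)\le K$, we can apply \eqref{contr} to $u(\cdot,s+\cdot)$ and $z_b$. Together with \eqref{zb}, this yields for a.e.\ $x\in B_{r/2}(x_0)$
\begin{equation}\label{small}
\int_{t_0-\theta}^{t_0}\big(G(u(x,t))-k\big)^+dt\le\int_s^{t_0}\big(G(a(t))-G(b)\big)^+dt=o(\theta)\qquad\text{as }r\to\infty .
\end{equation}

Now change variables by $x=x_0+ry/2$ and $t=t_0+\theta\tau$, with $(y,\tau)\in Q_1$. In these variables $u_n$ solves $\hat\rho\,\pa_\tau u_n=\Delta_y[G_n(u_n)]$. The density $\hat\rho=r^\alpha\rho_n/4$ lies between positive constants independent of $x_0$ and $n$. By \eqref{nondeg} and the choice of $\e$, Lemma \ref{ldg} applies for large $n$, with $\eta$ independent of $x_0$ and $n$.

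By \eqref{small}, $\iint_{Q_1}(G(u)-k)^+\,dy\,d\tau<\eta$ as soon as $|x_0|$ is large. For each such $x_0$, the same inequality holds for $v_n$ when $n$ is large. Therefore $v_n\le k+\e$ in $Q_{1/2}$. Letting $n\to\infty$ and using Proposition \ref{pcont}, we conclude that $G(u(x_0,t_0))\le G(b)+2\e$ for all large $|x_0|$.

The last assertion of the theorem follows from Theorem \ref{tclass}$(ii)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{tcounter}]
The construction is in the spirit of Littlewood's example on tangential limits \cite{Lit}. The datum reaches the point $x$ with a delay $V(x)$, and with a spread much smaller than $V(x)$.

For a radial function $f\ge0$ one has $|\nabla(\Gamma*f)|(r)=r^{1-N}\int_0^rs^{N-1}f(s)\,ds$. Hence, as $r=|x|\to\infty$,
\[
|\nabla V|\asymp r^{-1}(\log r)^{-2},\qquad V\asymp(\log r)^{-1},\qquad W:=2\,\Gamma*|\nabla V|^2\asymp(\log r)^{-3}.
\]
In particular $(D_2)$ holds, and $0\le W\le CV^3$ in $\R^N$. Since $\Delta V=-\rho$ and $\Delta W=-2|\nabla V|^2$, for all $\tau\ge\ell>0$ the bounded function
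\[
q_{\tau,\ell}(x,t):=1-\frac{(t-\tau-V(x))^2+W(x)}{\ell^2}
\]
solves $\rho\,\pa_tq=\Delta q$. Its initial value is nonpositive, and it takes the datum $1-(t-\tau)^2/\ell^2$.

Let $p_k:=8^{-k}$, $\ell_k:=16^{-k}$ and
\[
E:=(0,T)\cap\bigcup_{k\ge k_0}\ \bigcup_{j\ge1}\,(jp_k-\ell_k,\,jp_k+\ell_k).
\]
Then $|E|\le2(T+1)\sum_{k\ge k_0}2^{-k}<\e$ if $k_0$ is large. Let $a:=\chi_E$. By \eqref{comp},
\[
q_{jp_k,\ell_k}\le u_a\le1\qquad\text{for all }j\ge1,\ k\ge k_0 ,
\]
and $u_a$ is continuous by Proposition \ref{pcont}.

Fix $t\in(0,T]$. For large $k$, choose $j\ge1$ with $p_k\le t-jp_k<2p_k$, and then $x_k$ with $V(x_k)=t-jp_k$. Then $|x_k|\to\infty$, and
\[
u_a(x_k,t)\ge1-\frac{W(x_k)}{\ell_k^2}\ge1-\frac{C(2p_k)^3}{\ell_k^2}=1-8C\,2^{-k}\longrightarrow1 .
\]
This proves the first assertion. By \eqref{ptint}, a solution satisfying \eqref{pt} for a.e.\ $t$ would coincide with $u_a$. But $u_a$ violates \eqref{pt} at every $t\in(0,T)\setminus E$.
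\end{pf}

\end{document}
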